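# Chromatography of discrete groups in every dimension, without convex cocompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zevenbergen proved that along a Chabauty path of convex cocompact subgroups of $\mathrm{Isom}^+(\mathbb H^3)$, the initial group separates into finitely many free factors, each of which survives or escapes to infinity as a whole. We prove this in every rank one symmetric space, for all finitely generated groups whose cusps, if any, are non-cyclic and of full rank. For arbitrary paths, we show that when a finitely generated group first loses elements, the survivors form a finitely generated vertex group of a splitting over trivial and parabolic subgroups. This gives a partial answer to a question of Zevenbergen on finite generation of limits.

## 1. Introduction

Let $X$ be a rank one symmetric space of non-compact type, scaled to have curvature at most $-1$. For example, $X=\mathbb H^n$ for any $n\ge2$. Let $G=\mathrm{Isom}(X)$, and let $\mathcal D(X)$ be the space of torsion-free discrete subgroups of $G$ with the Chabauty topology. Paths are always continuous.

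Following [Z2], a path $B$ in $\mathcal D(X)$ is an *isomorphism bump path* if, on some subinterval, $B(t)$ is the image of a continuously varying faithful representation of a fixed group, and $B(t)$ is trivial off that subinterval. A path $D$ *freely decomposes* into paths $B_1,\dots,B_k$ if $D(t)=B_1(t)*\dots*B_k(t)$ for all $t$.

### Previous results

The best decomposition theorem for paths that I know of is the following.

**Chromatography Theorem** (Zevenbergen [Z2, Theorem 3]). *Let $P(t)$, $0\le t\le 1$, be a path of torsion-free convex cocompact subgroups of $\mathrm{Isom}^+(\mathbb H^3)$. Then there is a path $D$ such that $D(0)=P(0)$, each $D(t)$ is a free factor of $P(t)$, and $D$ freely decomposes into finitely many isomorphism bump paths.*

The proof uses Bowditch's bound on injectivity radii in convex cores and Thurston's covering theorem, both of which are three-dimensional. Zevenbergen observes that cusps can make the conclusion fail, and names degenerate ends as a similar difficulty.

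There is related work on divergent sequences of discrete faithful representations. Actions on $\mathbb R$-trees give splittings over virtually nilpotent subgroups; see [Ka]. For 3-manifolds with incompressible boundary, Thurston's broken windows theorem [Th], as corrected by Ohshika [Oh], describes the convergent subgroups by cutting along annuli. These results do not give free splittings.

### New results

Given a path $P$, each $g\in P(a)$ continues uniquely to a continuous family $g(t)\in P(t)$ on a maximal interval ([Z1]; see Lemma 2.1). We say that $g$ is *alive* at the times in this interval. For $\Gamma\le P(a)$, put
$$\Gamma^t=\{g\in\Gamma: g\text{ is alive at }t\},\qquad \Gamma(t)=\{g(t):g\in\Gamma^t\}\le P(t).$$

A *cusp* of a group in $\mathcal D(X)$ is a maximal parabolic subgroup. Call it *full* if it is non-cyclic and acts cocompactly on the horospheres it preserves. Otherwise call it *deficient*. In $\mathbb H^n$ with $n\ge3$, the deficient cusps are those of rank less than $n-1$.

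**Theorem A.** *Let $P:[0,1]\to\mathcal D(X)$ be a path such that no $P(t)$ has a deficient cusp. Suppose $\Gamma=P(0)$ is finitely generated. Then $D(t)=\Gamma(t)$ is a path with $D(0)=P(0)$, and:*

1. *$D$ freely decomposes into at most $\operatorname{rank}\Gamma$ isomorphism bump paths.*
2. *$D(t)$ is a free factor of $P(t)$ whenever $P(t)$ is finitely generated. More generally, it is a free factor of every finitely generated group $L$ without deficient cusps such that $D(t)\le L\le P(t)$.*

Convex cocompact groups are finitely generated and have no cusps, so this contains the Chromatography Theorem. Theorem A assumes neither geometric finiteness nor finite presentability. In $\mathbb H^3$ it allows degenerate ends and rank two cusps, so rank one cusps are the only obstruction.

The cusp hypothesis cannot be dropped, even at one time. For $n\ge3$, consider the following groups of translations of $\mathbb R^{n-1}\subset\partial\mathbb H^n$:
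$$P(t)=\mathbb Z^{n-2}\oplus(1-t)^{-1}\mathbb Z\quad(t<1),\qquad P(1)=\mathbb Z^{n-2}\oplus 0.$$
Here $D=P$, and only $P(1)$ has a deficient cusp. In a free decomposition, exactly one bump path would be nontrivial at each time. Nontriviality is an open condition, so it would always be the same one. This is impossible, since $P(0)\not\cong P(1)$.

The next theorem describes what happens with no hypothesis on cusps.

**Theorem B.** *Let $P:[0,1]\to\mathcal D(X)$ be any path. Let $\Gamma\le P(0)$ be finitely generated, with $\Gamma^t=\Gamma$ for all $t<1$, and put $H=\Gamma^1$. Then $H$ is finitely generated, and it is a vertex group of a finite graph of groups decomposition of $\Gamma$. Every edge has exactly one endpoint at this vertex. Every edge group is trivial or corresponds to a deficient cusp of $H(1)$.*

*In particular, if $H(1)$ has no deficient cusp, then $H$ is a free factor of $\Gamma$.*

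Zevenbergen asks [Z2, §4.2] whether, for $X=\mathbb H^3$, the group $P(1)$ must be finitely generated if the groups $P(t)$, $t<1$, are finitely generated and isomorphic.

**Theorem C.** *Let $P:[0,1]\to\mathcal D(X)$ be a path with $P(t)$ finitely generated for $t<1$. Then $P(1)$ is finitely generated in each of the following cases.*

1. *For $t<1$, $P(t)$ is the image of a continuously varying faithful representation of a fixed group.*
2. *For $t<1$, $P(t)$ has no deficient cusp, and $\liminf_{t\to1}\operatorname{rank}P(t)<\infty$.*

Case 1 is the situation in which the question arose in [Z2]. Case 2 answers the question unless rank one cusps occur at times $t<1$ arbitrarily close to $1$. I do not settle the question outside these two cases.

### Method

We map a presentation complex to the quotient manifold with bounded area and cut it along short level sets. The use of such area bounds follows Thurston, Cooper [Coo] and White [Wh]. Dunwoody's bound on tracks [Du] then supplies a level carrying only trivial and deficient groups.

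This handles finitely many relations of $\Gamma$ and finitely many elements of $H$ at a time. To handle all of them, we express the splitting as a system of equations in an auxiliary group $\Delta$. We prove that $\Delta$ is linear by a leading coefficient argument of the kind introduced by Shalen [Sh]; see also [DT, WY]. Hilbert's basis theorem then reduces the system to a finite one, as in [BMR].

## 2. Preliminaries

Fix $o\in X$. Call a group *elementary* if it is virtually nilpotent. We use the following standard facts about a group $\Lambda\in\mathcal D(X)$; see [B1, B2].

* Every nontrivial elementary subgroup $A$ lies in a unique maximal elementary subgroup $E(A)$. These maximal subgroups are the nontrivial stabilizers of points of $\partial X$. They are finitely generated and self-normalizing, and distinct ones have disjoint fixed sets.
* Each of them is either infinite cyclic and loxodromic, with two fixed points, or parabolic, with one fixed point $\xi$. A parabolic group preserves the horospheres at $\xi$.
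* (Margulis lemma.) There is $\mu_0=\mu_0(X)>0$ such that the elements of $\Lambda$ moving a given point by at most $\mu_0$ generate an elementary group.

Translation length $\ell$ is continuous on $G$. A nontrivial element of $\Lambda$ is parabolic exactly when $\ell=0$.

A parabolic subgroup $A\le\Lambda$ acts freely and properly on a horosphere, which is homeomorphic to $\mathbb R^{\dim X-1}$. The action is cocompact exactly when $H_{\dim X-1}(A;\mathbb Z/2)\ne0$. So fullness depends only on the isomorphism type.

By Kurosh's theorem, if $F$ is a free factor of $\Lambda$ and $L\le\Lambda$, then $F\cap L$ is a free factor of $L$. By Grushko's theorem, a proper free factor of a finitely generated group has smaller rank.

The next lemma is Zevenbergen's tracking construction [Z1, Z2]. We include a proof for general $X$. A *strand* of a path $P:I\to\mathcal D(X)$ is a continuous map $t\mapsto g(t)\in P(t)$ defined on a subinterval of $I$.

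**Lemma 2.1.**

1. *Every $g\in P(s)$ lies on a unique maximal strand, whose domain is open in $I$.*
2. *Let $\Omega\subset G$ be compact. For $t$ near $s$, every element of $P(t)\cap\Omega$ equals $g(t)$ for some $g\in P(s)\cap\Omega$.*
3. *For $\Gamma\le P(a)$, the set $\Gamma^t$ is a subgroup, $g\mapsto g(t)$ is an isomorphism $\Gamma^t\to\Gamma(t)$, and $t\mapsto\Gamma(t)$ is a path.*

*Proof.* Choose a compact symmetric identity neighborhood $V$ that contains no nontrivial subgroup and satisfies $V^2\cap P(s)=\{1\}$. Every nontrivial element of $V$ has a power in $V^2\setminus V$. Chabauty convergence therefore gives $P(t)\cap V=\{1\}$ for $t$ near $s$.

Choose an open $O\ni1$ with $O^{-1}O\subset V$. For $g\in P(s)$ and $t$ near $s$, the set $P(t)\cap gO$ has exactly one element $g(t)$. By Chabauty convergence it depends continuously on $t$. So strands exist locally, and two strands agree on an open and closed subset of their common domain. This proves (1).

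If $t_k\to s$ and $g_k\in P(t_k)$ converge to $g$, then $g\in P(s)$, and $g_k=g(t_k)$ for large $k$. This proves (2), by compactness. It also shows that $g\in\Gamma(s)$ if every $g_k\in\Gamma(t_k)$. Conversely, each element of $\Gamma(s)$ is approximated along its own strand. So $t\mapsto\Gamma(t)$ is continuous. The rest of (3) follows from uniqueness, since products and inverses of strands are strands. ∎

## 3. Degenerations

We prove Theorem B in a form that applies to sequences. Throughout §§3–6, $\Gamma$ is a finitely generated torsion-free group and $H$ is a subgroup. We are given discrete faithful representations $\rho_i:\Gamma\to G$ and $\rho:H\to G$ such that:

* **(D1)** $\rho_i(h)\to\rho(h)$ for all $h\in H$.
* **(D2)** For each $R$ there is a finite set $F(R)\subset H$ that contains $\{g\in\Gamma:d(o,\rho_i(g)o)\le R\}$ for all large $i$.

A nontrivial maximal elementary subgroup $C$ of $H$ is *deficient* if $\rho(C)$ is a deficient cusp of $\rho(H)$. Otherwise $\rho(C)$ is loxodromic or a full cusp, and we call $C$ *closed*.

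**Theorem 3.1.** *The group $H$ is finitely generated, and it is a vertex group of a finite graph of groups decomposition of $\Gamma$. Every edge has exactly one endpoint at this vertex, and every edge group is trivial or a deficient subgroup of $H$.*

Theorem B follows by taking $t_i\uparrow1$, $\rho_i(g)=g(t_i)$ and $\rho(h)=h(1)$. Condition (D2) holds by Lemma 2.1(2), with $F(R)=\{h\in H:d(o,h(1)o)\le R\}$.

### Thin regions

Let $\mathcal M$ be the set of nontrivial maximal elementary subgroups of $\Gamma$. The notation $E(\cdot)$ will refer to $\Gamma$.

Fix $0<\mu\le\mu_0$ with $d(o,\rho(h)o)>\mu$ for all $h\in H\setminus1$. By (D1) and (D2), for large $i$,
$$d(o,\rho_i(g)o)>\mu\quad\text{for all }g\in\Gamma\setminus1.\tag{1}$$
For $E\in\mathcal M$, put
$$\delta_{i,E}(y)=\min_{e\in E\setminus1}d(y,\rho_i(e)y),\qquad \mathcal T_i(E)=\{y\in X:\delta_{i,E}(y)\le\mu\}.$$
For fixed $i$, these closed sets form a locally finite family. They are pairwise disjoint by the Margulis lemma.

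**Lemma 3.2.** *If $C$ is closed, there is $R(C)$ such that, for all large $i$, the frontier of $\mathcal T_i(E(C))$ lies in $\rho_i(C)B(o,R(C))$.*

*Proof.* Write $E=E(C)$, so that $E\cap H=C$.

Suppose first that $C=\langle c\rangle$ with $\rho(c)$ loxodromic. For large $i$ we have $\ell(\rho_i(c))\ge\ell_0:=\ell(\rho(c))/2$. Hence $E$ is cyclic. Put $k=[E:C]$.

A point moved a bounded amount by an isometry of translation length at least $\ell_0$ lies a bounded distance from its axis. Each point of $\mathcal T_i(E)$ is moved at most $k\mu$ by a nontrivial element of $\rho_i(C)$. Also $d(o,\rho_i(c)o)$ is bounded. So $\mathcal T_i(E)$ and $o$ lie uniformly close to the axis of $\rho_i(c)$. Since $\ell(\rho_i(c))$ is bounded above, the lemma follows in this case.

Now suppose $\rho(C)$ is a full cusp. Then $E$ is non-cyclic, so every $\rho_i(E)$ is parabolic. Put $\delta_i=\delta_{i,E}$ and $\delta(y)=\min_{c\in C\setminus1}d(y,\rho(c)y)$. On a compact set the $\delta_i$ are uniformly bounded, by (D1). By (D2), for large $i$ the elements realizing the minima there lie in a fixed finite subset of $E\cap H=C$. Thus $\delta_i\to\delta$ locally uniformly.

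Along a geodesic directed toward its fixed point $\xi$, the displacement of a parabolic isometry is positive, convex and tends to $0$. So it decreases strictly from $\infty$ to $0$. By discreteness, the same holds for the minimal displacement of a discrete parabolic group. Each level set of this minimal displacement is therefore equivariantly homeomorphic to a horosphere at $\xi$. In particular, $\Sigma_i=\{\delta_i=\mu\}$ is connected, and $\rho(C)$ acts cocompactly on $\Sigma=\{\delta=\mu\}$.

Choose $R$ so that $\Sigma\subset\rho(C)B(o,R-1)$ and $B(o,R)$ contains a point where $\delta<\mu$. By (1), $\Sigma_i$ meets $B(o,R)$ for large $i$.

Suppose that $\Sigma_i\not\subset\rho_i(C)B(o,R)$ for infinitely many $i$. Since $\Sigma_i$ is connected and $\rho_i(C)$-invariant, there are $y_i\in\Sigma_i$ with
$$d(y_i,o)=d(y_i,\rho_i(C)o)=R.$$
A limit point $y$ lies in $\Sigma$ and satisfies $d(y,\rho(C)o)\ge R$, a contradiction. The frontier of $\mathcal T_i(E)$ lies in $\Sigma_i$, so we are done. ∎

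### The graph $Y$ and the group $\Delta$

Define a graph $Y$ with vertex set $\Gamma/H\sqcup\mathcal M\sqcup\{*\}$ and the following edges:

* one *cusp edge* joining $gH$ to $E$ whenever $g^{-1}Eg\cap H$ is deficient;
* one *cone edge* $\epsilon_E$ from $E$ to $*$, for each $E\in\mathcal M$;
* one *cone edge* $\epsilon_g$ from $gH$ to $*$, for each $g\in\Gamma$.

The graph is connected. The group $\Gamma$ acts on it by translation and conjugation, without inversions. The stabilizer of $\epsilon_E$ is $E$, and that of $\epsilon_g$ is trivial. Let $v$ be the vertex $H$.

Let $\Delta$ be the group of pairs $(\gamma,g)$, where $g\in\Gamma$ and $\gamma$ is a homotopy class of paths in $Y$ from $v$ to $gv$. The product is
$$(\gamma,g)(\gamma',g')=(\gamma\cdot g\gamma',\,gg').$$
Let $q:\Delta\to\Gamma$ be the projection. The group $\Delta$ acts on the universal covering tree $\widetilde Y$, covering the action of $\Gamma$ on $Y$. The stabilizer of the base vertex $\tilde v$ is
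$$\bar H=\{\bar h:h\in H\},\qquad \bar h=(\text{constant path},h).$$

Our goal is a section of $q$ that carries $H$ to $\bar H$.

## 4. Solving finitely many equations

**Proposition 4.1.** *Let $Q$ be finitely presented, let $\phi:Q\to\Gamma$ be a homomorphism, and let $S\subset\phi^{-1}(H)$ be finite. Then there is a homomorphism $s:Q\to\Delta$ with $qs=\phi$ and $s(S)\subset\bar H$.*

We use Dunwoody's finiteness theorem [Du, §2]. A *track* in a simplicial 2-complex is a connected subset that misses the vertices, meets each edge in finitely many points, and meets each triangle in finitely many disjoint straight arcs joining distinct sides. For a finite connected complex $K$ there is a number $N(K)$ such that, among more than $N(K)$ disjoint tracks, two are parallel. Parallel tracks bound a product band, so they carry conjugate subgroups of $\pi_1K$.

*Proof.* **Step 1: maps of bounded area.** Triangulate the complex of a finite presentation of $Q$ whose generators include $S$. This gives a finite connected simplicial complex $K$ with $\pi_1(K,x)=Q$, and a connected subgraph $K_0\ni x$ whose fundamental group has image $\langle S\rangle$. Let $\tau$ be the number of triangles of $K$. In the universal cover $\widetilde K$, let $\widetilde K_0$ be the component over $K_0$ through the base vertex $\tilde x$. Its stabilizer is $\langle S\rangle$.

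Choose representatives of the vertex orbits, including $\tilde x$, and take those over $K_0$ in $\widetilde K_0$. Send them to $o$ and extend to a $\rho_i\phi$-equivariant map $f_i:\widetilde K\to X$ as follows. Order the vertices of $K$. Map each edge to a geodesic, and map each triangle to the geodesic cone from its first vertex over the opposite side. Parametrize the geodesics to be stationary near their endpoints, so that $f_i$ is smooth on each closed simplex.

Each triangle has area at most $\pi$, because the curvature is at most $-1$ (see [IY]). By (D1), the edges of $\widetilde K_0$ have images of uniformly bounded length. So there is $R_0$ such that $f_i(\widetilde K_0)$ lies within $R_0-1$ of $\rho_i(H)o$ for all $i$.

**Step 2: constants.** Put $N=N(K)+1$, $L=4\pi\tau/\mu+1$ and $\mathcal C_0=\varnothing$. For $j=1,\dots,N$, make the following choices in order.

* Put $R_j'=R_{j-1}+L+1$.
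* Let $\mathcal C_j$ consist of $\mathcal C_{j-1}$ and the finitely many closed subgroups that contain a nontrivial element of $F(2R_j'+\mu)$.
* Choose $R_j\ge R_j'$ with $R_j\ge R(C)+1$ for all $C\in\mathcal C_j$.

None of these choices depends on $i$. Now fix $i$ so large that (1) holds, that (D2) holds for the radii $2R_j'+\mu$ and $2R_N$, and that Lemma 3.2 holds for all $C\in\mathcal C_N$. Let $\Gamma$ act on $X$ through $\rho_i$, and drop $i$ from the notation.

**Step 3: labels.** Let $B$ be the closed ball of radius $R_N$ about $o$, and put
$$U=H\cdot\Big(B\cup\bigcup_{C\in\mathcal C_N}\mathcal T(E(C))\Big).$$
We claim that $gU\cap U\ne\varnothing$ implies $g\in H$. Let $\mathcal T,\mathcal T'$ be among the sets $\mathcal T(E(C))$ with $C\in\mathcal C_N$. Their frontiers lie in $HB$. It suffices to check three cases.

* If $gB$ meets $B$, then $g\in H$ by (D2).
* If $gB$ meets $\mathcal T$, then it meets the frontier of $\mathcal T$, because $go\notin\mathcal T$ by (1). So $gB$ meets $HB$, and $g\in H$.
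* If $g\mathcal T'$ meets $\mathcal T$, then the two sets are equal. Their frontier is nonempty and lies in $gHB\cap HB$, so $g\in H$.

This proves the claim. By local finiteness, every nonempty connected subset of $\widetilde K$ that maps into $\Gamma U$ maps into $gU$ for a unique coset $gH$. Call this coset its *label*. Labels are $\phi$-equivariant.

**Step 4: short level sets.** Choose a smooth $\Gamma$-invariant function $u$ on $X$ with $|\nabla u|\le2$ and $|u-d(\cdot,\Gamma o)|<1$. The function $u\circ f$ descends to $K$. Measure lengths in $K$ through $f$. The coarea formula gives
$$\int_{\mathbb R}\operatorname{length}\{y\in K: uf(y)=r\}\,dr\le2\pi\tau.$$
Using Sard's theorem, choose $r_j\in(R_{j-1},R_{j-1}+L)$ that is a regular value on every simplex and whose level set in $K$ has length less than $\mu/2$. This level set is a finite two-sided graph missing the vertices of $K$.

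Put
$$\Theta_j=\Gamma\cdot\bigcup_{C\in\mathcal C_{j-1}}\mathcal T(E(C)),\qquad \Omega_j=\{u\le r_j\}\cup\Theta_j,\qquad Z_j=f^{-1}(\{u=r_j\}\setminus\Theta_j).$$
On the frontier of $\Theta_j$ we have $u<R_{j-1}<r_j$. So $Z_j$ is a union of components of the level set $\{uf=r_j\}\subset\widetilde K$. Moreover, the frontier of $\Omega_j$ lies in $\{u=r_j\}\setminus\Theta_j$.

Each component of $\widetilde K\setminus Z_j$ therefore maps either into $\Omega_j$ or into its complement. Call it *black* or *white* accordingly. Each component of $Z_j$ has one black side and one white side.

Since $\Omega_j\subset\Gamma U$, each black component has a label, which it shares with the adjacent components of $Z_j$. The subgraph $\widetilde K_0$ lies in a black component with label $H$.

Let $Z$ be a component of $Z_j$, and put $A_Z=\phi(\operatorname{Stab}_QZ)$. Choose $y\in Z$ and $g\in\Gamma$ with $d(f(y),go)<R_j'$. Then $Z$ has label $gH$.

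The image of $Z$ in $K$ is a connected graph of length less than $\mu/2$. Its fundamental group is generated by based loops of length less than $\mu$. So $A_Z$ is generated by elements $a$ with $d(f(y),af(y))<\mu$. By the Margulis lemma, $A_Z$ is elementary. By (D2), these generators satisfy
$$g^{-1}ag\in F(2R_j'+\mu).\tag{2}$$

Call $Z$ *bad* if $A_Z\ne1$ and no cusp edge joins $gH$ to $E(A_Z)$. We claim:

> **(∗)** If $Z\subset Z_j$ is bad, then $E(A_Z)$ is conjugate to $E(C)$ for some $C\in\mathcal C_j$, and for no $C\in\mathcal C_{j-1}$.

Indeed, $C=g^{-1}E(A_Z)g\cap H$ is nontrivial by (2), and it is not deficient. So it is closed, and (2) gives $C\in\mathcal C_j$. The second assertion holds because $f(y)\in\mathcal T(E(A_Z))$ while $f(y)\notin\Theta_j$.

**Step 5: a level with no bad track.** The sets $Z_1,\dots,Z_N$ are disjoint. Since $\widetilde K$ is simply connected, the graph $T_0$ dual to their union is a tree. The group $Q$ acts on it without inversions.

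Apply Dunwoody's construction to obtain an equivariant map $\beta:\widetilde K\to T_0$. Send each vertex to the complementary component containing it, and map each edge linearly to a geodesic. Map each triangle to the resulting tripod so that the preimages of edge midpoints are disjoint straight arcs joining distinct sides.

The preimage of the set of midpoints is an invariant union of disjoint two-sided tracks. These miss $\widetilde K_0$, on which $\beta$ is constant. Each track $\theta$ lies over an edge of $T_0$, which is a component $Z$ of some $Z_j$. Call $j$ the *level* of $\theta$. We have
$$A_\theta:=\phi(\operatorname{Stab}_Q\theta)\le A_Z.$$

Call $\theta$ *bad* if $A_\theta\ne1$ and $Z$ is bad. In that case $E(A_\theta)=E(A_Z)$. By (∗), bad tracks of different levels have non-conjugate stabilizers, so their images in $K$ are not parallel. Since $N>N(K)$, some level $j$ has no bad track.

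**Step 6: the lift.** Let $T$ be the tree dual to the tracks of this level. The map $\beta$ induces an equivariant map from $T$ to the tree dual to $Z_j$, taking edges to edges. Pull back the colors and labels. Every edge of $T$ then joins a black vertex to a white one. The vertex $w$ containing $\widetilde K_0$ is black, has label $H$, and is fixed by $S$.

Define a $\phi$-equivariant map $p:T\to Y$. Send each black vertex to its label and each white vertex to $*$. In each orbit of edges choose a representative $\theta$, and let $gH$ be the label of its black endpoint.

* If $A_\theta=1$, send $\theta$ to $\epsilon_g$.
* If $A_\theta\ne1$, send $\theta$ to the two-edge path through $gH$, $E(A_\theta)$ and $*$. This path exists because $\theta$ is not bad.

In both cases $A_\theta$ fixes the chosen path, so $p$ extends equivariantly. Put
$$s(a)=\big(p([w,aw]),\,\phi(a)\big).$$
This is a homomorphism because $T$ is a tree. It satisfies $qs=\phi$, and $s(S)\subset\bar H$ because $S$ fixes $w$. ∎

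## 5. The group $\Delta$ is linear

**Lemma 5.1.** *The cusp edges of $Y$ form a forest.*

*Proof.* Suppose they contain an embedded cycle with successive vertices
$$g_1H,\ E_1,\ g_2H,\ \dots,\ g_kH,\ E_k,$$
where $k\ge2$ and indices are taken modulo $k$. Choose nontrivial elements
$$a_j\in E_j\cap g_jHg_j^{-1},\qquad b_j\in E_j\cap g_{j+1}Hg_{j+1}^{-1}.$$

Let $Q$ be the abstract free product of $E_1,\dots,E_k$ and the free group on $x_1,\dots,x_k$. It is finitely presented. Let $\phi:Q\to\Gamma$ be the inclusion on each $E_j$, with $\phi(x_j)=g_j$. Apply Proposition 4.1 with
$$S=\{x_j^{-1}a_jx_j,\ x_{j+1}^{-1}b_jx_{j+1}:1\le j\le k\}.$$
Then $Q$ acts on $\widetilde Y$ through $s$. The vertex $w_j=x_j\tilde v$ lies over $g_jH$, so the $w_j$ are distinct. The element $a_j$ fixes $w_j$, and $b_j$ fixes $w_{j+1}$.

A finitely generated virtually nilpotent group acting on a tree without inversions fixes a vertex or preserves a line (see [DS, §1]). Let $\Lambda_j$ be such a vertex or line for $E_j$. The elements $a_j$ and $b_j$ are elliptic, so $a_j^2$ and $b_j^2$ fix $\Lambda_j$ pointwise.

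Thus $a_j^2$ fixes the convex hull of $\Lambda_j\cup\{w_j\}$, and $b_j^2$ fixes the convex hull of $\Lambda_j\cup\{w_{j+1}\}$. The union of these hulls contains $[w_j,w_{j+1}]$. So every edge of this segment is fixed by a nontrivial element of $E_j$.

An edge of $Y$ that is incident to a coset $gH$ and is fixed by a nontrivial element of $E_j$ must be the cusp edge from $gH$ to $E_j$. Hence $[w_j,w_{j+1}]$ begins and ends with lifts of cusp edges incident to $E_j$.

Since $E_{j-1}\ne E_j$, the concatenation of these segments never backtracks. It is a nontrivial closed path in a tree, which is a contradiction. ∎

**Proposition 5.2.** *The group $\Delta$ embeds in $\mathrm{GL}_m(\mathbb R(\lambda))$ for some $m$, where $\lambda$ is an indeterminate.*

*Proof.* Identify $\Gamma$ with $\rho_1(\Gamma)\le G$. We use a finite-dimensional real representation $\sigma:G\to\mathrm{GL}(W)$ with an invariant nondegenerate symmetric form $\langle\,,\rangle$, together with an equivariant family of lines $\mathbb Rv_\xi$, $\xi\in\partial X$, such that:

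* $\langle v_\xi,v_\eta\rangle=0$ if and only if $\xi=\eta$;
* a parabolic isometry fixing $\xi$ sends $v_\xi$ to $\pm v_\xi$.

For $\mathbb H^n$, take Minkowski space and its null lines. In general, let $\mathfrak n_\xi\subset\mathfrak g$ be the Lie algebra of the horospherical subgroup at $\xi$, and let $d$ be its dimension. Take $W=\bigwedge^d\mathfrak g$ and $\mathbb Rv_\xi=\bigwedge^d\mathfrak n_\xi$, with the form induced by the Killing form. The first property holds because the Killing form vanishes on $\mathfrak n_\xi$ and pairs it perfectly with $\mathfrak n_\eta$ for $\eta\ne\xi$. The second holds because the stabilizer of a horosphere is a compact extension of the unipotent horospherical subgroup.

Let $M_{\xi\eta}$ be the rank one operator $w\mapsto\langle v_\eta,w\rangle v_\xi$. Then
$$M_{\xi\eta}M_{\xi'\eta'}=\langle v_\eta,v_{\xi'}\rangle M_{\xi\eta'}.\tag{3}$$

Since $\Gamma$ is countable, some $\xi_0\in\partial X$ has trivial stabilizer. Assign to each cone edge $e$ a set $\partial_e\subset\partial X$: to $\epsilon_g$ the set $\{g\xi_0\}$, and to $\epsilon_E$ the fixed set of $E$. Distinct cone edges receive disjoint sets.

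For one cone edge $e$ in each orbit, put
$$z_e=\begin{cases}I+\lambda M_{\xi\xi}&\text{if }\partial_e=\{\xi\},\\[4pt] I+\dfrac{(\lambda-1)M_{\xi\eta}+(\lambda^{-1}-1)M_{\eta\xi}}{\langle v_\xi,v_\eta\rangle}&\text{if }\partial_e=\{\xi,\eta\},\ \xi\ne\eta.\end{cases}$$
By (3), the inverse is obtained by replacing $\lambda$ with $-\lambda$ in the first case and with $\lambda^{-1}$ in the second.

The matrix $z_e$ commutes with $\sigma(\operatorname{Stab}_\Gamma e)$. In the first case the stabilizer multiplies $v_\xi$ by $\pm1$. In the second it multiplies $v_\xi$ and $v_\eta$ by reciprocal scalars. So we may extend the definition by $z_{ge}=\sigma(g)z_e\sigma(g)^{-1}$.

For every cone edge $e$, each of $z_e^{\pm1}$ is a Laurent polynomial with top term $c\lambda M_{\xi\eta}$, where $c\ne0$ and $\xi,\eta\in\partial_e$.

Put $z_e=I$ for cusp edges. For an edge path $\gamma$, let $z(\gamma)$ be the product of the $z_e^{\pm1}$ along $\gamma$, with signs given by the direction of travel. Then
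$$\Psi(\gamma,g)=\big(z(\gamma)\sigma(g),\ \operatorname{Ad}(g)\big)$$
is a homomorphism from $\Delta$ to a linear group over $\mathbb R(\lambda)$. Since $\operatorname{Ad}$ is faithful on $G$, it remains to show that $z(\gamma)\ne I$ for every nontrivial reduced loop $\gamma$ at $v$.

By Lemma 5.1, $\gamma$ crosses at least one cone edge. Let $e_1,\dots,e_k$ be the cone edges it crosses, in order. It crosses them alternately toward and away from $*$. If $e_j=e_{j+1}$, then the subpath between the two crossings is a reduced loop with no cone edge. That loop is constant by Lemma 5.1, so $\gamma$ backtracks. Hence $e_j\ne e_{j+1}$ for all $j$.

By (3), the coefficient of $\lambda^k$ in $z(\gamma)$ is a nonzero multiple of
$$\Big(\prod_{j<k}\langle v_{\eta_j},v_{\xi_{j+1}}\rangle\Big)M_{\xi_1\eta_k},\qquad \xi_j,\eta_j\in\partial_{e_j}.$$
This is nonzero because $\eta_j\ne\xi_{j+1}$. So $z(\gamma)\ne I$. ∎

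## 6. Proof of Theorem 3.1

Regard $\Delta$ as a subgroup of $\mathrm{GL}_m(\mathbb R(\lambda))$. Let $\phi:F_r\to\Gamma$ be a surjection from a free group of finite rank. For each $w\in\phi^{-1}(H)$, the equation
$$s(w)=\overline{\phi(w)}\tag{4}$$
defines a Zariski closed subset of
$$\operatorname{Hom}(F_r,\mathrm{GL}_m(\mathbb R(\lambda)))=\mathrm{GL}_m(\mathbb R(\lambda))^r.$$
By Hilbert's basis theorem, there is a finite set $S\subset\phi^{-1}(H)$ such that the equations (4) for $w\in S$ imply all the others.

Proposition 4.1 gives $s:F_r\to\Delta$ with $qs=\phi$ and $s(S)\subset\bar H$. This $s$ satisfies (4) on $S$, and hence on all of $\phi^{-1}(H)$. In particular it kills $\ker\phi$. So it descends to a section $\Gamma\to\Delta$ of $q$ that sends each $h\in H$ to $\bar h$.

Now $\Gamma$ acts on the tree $\widetilde Y$, covering its action on $Y$, and the stabilizer of $\tilde v$ is exactly $H$. The edges at $\tilde v$ correspond $H$-equivariantly to the edges of $Y$ at $v$. Their stabilizers are therefore trivial or deficient subgroups $E\cap H$.

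Take the union of the $\Gamma$-translates of the segments $[\tilde v,g\tilde v]$, where $g$ runs through a finite generating set. This is an invariant subtree with finitely many orbits of edges. Collapse each of its edges that has no endpoint in $\Gamma\tilde v$. This does not change the stabilizer of $\tilde v$. No edge has both endpoints in $\Gamma\tilde v$, since no two cosets are adjacent in $Y$. The quotient graph of groups is the required decomposition.

Its edge groups are elementary, and hence finitely generated. When a finitely generated group splits as a finite graph of groups with finitely generated edge groups, the vertex groups are finitely generated (see [Coh]). So $H$ is finitely generated. This proves Theorem 3.1, and with it Theorem B. ∎

## 7. Proofs of Theorems A and C

We apply Theorem B on subintervals and in either direction of time. Suppose a finitely generated $\Gamma\le P(a)$ is not entirely alive at some time $b>a$. Applying Lemma 2.1(1) to its generators gives a *first loss time* $s\in(a,b]$: we have $\Gamma^t=\Gamma$ for $a\le t<s$, and $\Gamma^s\ne\Gamma$.

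**Lemma 7.1.** *Let $P$ be a path of groups without deficient cusps.*

1. *If one nontrivial element of a cusp $E$ of $P(a)$ is alive at $b$, then all of $E$ is alive at $b$.*
2. *If $\Gamma\le P(a)$ has no deficient cusp, then neither does $\Gamma(b)$.*

*Proof.* (1) We may assume $a<b$. Let $1\ne h\in E$ be alive at $b$, and suppose $E$ has a first loss time $s\le b$.

For $a\le t<s$, the group $E(t)$ is elementary and non-cyclic, hence parabolic. By continuity of translation length, $h(s)$ is parabolic. Let $E'$ be the cusp of $P(s)$ containing it. Being finitely generated, $E'$ is entirely alive at some $c\in(a,s)$.

The groups $E(c)$ and $E'(c)$ both contain $h(c)$, so they generate an elementary group $A$. It is finitely generated and entirely alive on $[c,s)$. The group $A(s)$ is elementary and contains $E'$, so it equals the full cusp $E'$. By Theorem B, $A^s$ is a nontrivial free factor of $A$.

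A torsion-free elementary group is freely indecomposable, so $A^s=A$. Then all of $E$ is alive at $s$, a contradiction.

(2) Let $h\in\Gamma^b$ with $h(b)$ parabolic. By (1), the cusp of $P(b)$ containing $h(b)$ is entirely alive at $a$. So $h$ lies in a non-cyclic elementary subgroup of $P(a)$, and is parabolic.

The cusp $C$ of $\Gamma$ containing $h$ is full. By (1) again, it is entirely alive at $b$. The cusp of $\Gamma(b)$ containing $h(b)$ contains $C(b)\cong C$, so it is full. ∎

**Proposition 7.2.** *Let $P:[0,1]\to\mathcal D(X)$ be a path of groups without deficient cusps. Let $\Gamma\le P(0)$ be finitely generated and without deficient cusps. Then there are times $0<s_1<\dots<s_k\le1$ and a decomposition*
$$\Gamma=K_1*\dots*K_k*K_\infty,$$
*with $K_1,\dots,K_k$ nontrivial, such that for every $t$, the group $\Gamma^t$ is the free product of $K_\infty$ and those $K_j$ with $s_j>t$.*

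*Proof.* Put $\Gamma_0=\Gamma$. If $\Gamma_{j-1}$ is entirely alive at $1$, put $K_\infty=\Gamma_{j-1}$ and stop. Otherwise let $s_j$ be its first loss time, and put
$$\Gamma_j=\Gamma_{j-1}^{s_j}=\Gamma^{s_j}.$$
By Lemma 7.1(2), $\Gamma_j(s_j)=\Gamma(s_j)$ has no deficient cusp. By Theorem B, $\Gamma_j$ is finitely generated and $\Gamma_{j-1}=K_j*\Gamma_j$ with $K_j\ne1$.

The rank drops at each step, so the process stops. By construction, $\Gamma^t=\Gamma_j$, where $j$ is the number of loss times that are at most $t$. ∎

**Proof of Theorem A.** Apply Proposition 7.2 to $\Gamma=P(0)$. By Lemma 2.1(3), the maps $D$ and $t\mapsto K_j(t)$ are paths, and
$$D(t)=K_1(t)*\dots*K_k(t)*K_\infty(t).$$
For $t<s_j$, the group $K_j(t)$ is the image of the continuously varying faithful representation $g\mapsto g(t)$ of $K_j$. For $t\ge s_j$ it is trivial. The factor $K_\infty$ is alive throughout. So all these paths are isomorphism bump paths. By Grushko's theorem, at most $\operatorname{rank}\Gamma$ of them are nontrivial. This proves (1).

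For (2), apply Proposition 7.2 to $L\le P(t)$ along the reverse of $P|_{[0,t]}$. It shows that $L^0$ is a free factor of $L$. The elements of $P(t)$ that are alive at $0$ are exactly those of $D(t)$, so $L^0=D(t)$. ∎

**Proof of Theorem C.** Every element of $P(1)$ is alive at all times sufficiently close to $1$.

(1) Write $P(t)=\rho_t(\Gamma)$ for $t<1$, where $\Gamma=P(0)$ and $\rho_0$ is the inclusion. The maps $t\mapsto\rho_t(g)$ are strands, and they exhaust $P(t)$ for each $t<1$. Hence $P(1)=\Gamma(1)$, which is finitely generated by Theorem B.

(2) By Proposition 7.2, $P(a)^b$ is a free factor of $P(a)$ for all $a,b<1$. As $b$ increases from $a$ to $1$, these free factors decrease. By the theorems of Kurosh and Grushko, they stabilize. So the group $A_a$ of elements of $P(a)$ that are alive throughout $[a,1)$ is a free factor of $P(a)$.

For $a<b<1$ we have
$$A_a(b)=A_b\cap P(b)^a,$$
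which is a free factor of $A_b$. Therefore $\operatorname{rank}A_a$ is nondecreasing in $a$. It is bounded by $\liminf_{t\to1}\operatorname{rank}P(t)$, so it is constant on some interval $[a,1)$. It follows that $A_a(b)=A_b$ for all $b\in[a,1)$.

Each element of $P(1)$ lies on a strand through some such $A_b$, and hence on a strand through $A_a$. So $P(1)=A_a(1)$, which is finitely generated by Theorem B. ∎
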